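\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb, hyperref}

\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\wh}{\widehat}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\WW}{\mathbb{W}}
\DeclareMathOperator{\Indec}{Indec}
\DeclareMathOperator{\Syz}{Syz}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\tp}{top}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

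\begin{document}

\title[Modular representations and complete intersections]{All modular representations occur\\ in the cohomology of complete intersections\\ of fixed dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garnek asked whether algebraic varieties with an action of a finite group~$G$ give rise to modular representations of every kind, and showed that curves usually give infinitely many indecomposable ones. We prove that every finite dimensional modular representation of~$G$ is a direct summand of the space of top degree holomorphic forms on a smooth complete intersection, whose dimension and ambient projective space depend only on~$G$. We also prove that this dimension cannot be smaller than the $p$-rank of~$G$.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}
Let $k$ be an algebraically closed field of characteristic $p>0$ and let $G$ be a finite group. Write $\Indec(k[G])$ for the set of isomorphism classes of finite dimensional indecomposable $k[G]$-modules. This set is infinite unless the Sylow $p$-subgroups of $G$ are cyclic. With a few exceptions for $p=2$, the algebra $k[G]$ is then wild, and no classification of its modules is expected (see \cite[\S 4.4]{Benson}).\\

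Far fewer modules are known to come from geometry. For curves with an action of a group with cyclic Sylow $p$-subgroups, the cohomology is determined by the genus and the ramification data (see \cite{BCK}, \cite{GK}, \cite{Garnek_cris}). For the Klein group and for $A_4$ in characteristic~$2$, the indecomposable summands of the holomorphic differentials were studied in \cite{BleherCamacho} and \cite{BleherBustos}. Garnek \cite{Garnek} proved that for $p>2$ and any $G$ with non-cyclic Sylow $p$-subgroups, infinitely many indecomposable modules occur in the Hodge and de Rham cohomology of curves. His motivation was to compare the representations that come from smooth projective varieties with all modular representations. We take up this problem in the following form.
\begin{Question} \label{q:main}
Is every $k[G]$-module a direct summand of the cohomology of a smooth projective variety with an action of $G$? If so, how large must the dimension of the variety be?
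\end{Question}
\noindent There are two easy ways to put a given module $M$ into the cohomology. One may let the dimension grow with $M$, or one may build $M$ into the Picard variety (cf. Theorem~\ref{thm:dR} below). We exclude both by fixing the dimension $n \ge 1$ and requiring that
\begin{equation} \label{eqn:vanishing}
H^i(X, \mc O_X) = 0 \qquad \textrm{ for } 0<i<n.
\end{equation}
This holds for all curves and for all complete intersections. If $G$ acts freely on such a variety, then by \cite{Nakajima} the module $H^0(X, \Omega^n_X)$ is the sum of a projective module and of $\Syz^{n+1} k$, the $(n+1)$st syzygy of the trivial module. Any other summand must therefore be created by ramification. We consider the sets
\begin{align*}
\Indec^{(n)}(k[G]) := \{ M &\in \Indec(k[G]) : M \textrm{ is a direct summand of } H^0(X, \Omega_X^n)\\
&\textrm{for a smooth projective $n$-fold $X$ with a faithful}\\
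&\textrm{action of $G$, satisfying~\eqref{eqn:vanishing}} \}.
\end{align*}
Recall that the $p$-rank of $G$ is the largest $r$ such that $G$ contains $(\ZZ/p)^r$.
\begin{mainthm}
Let $k$ be an algebraically closed field of characteristic $p>0$ and let $G$ be a finite group of $p$-rank $r \ge 1$.
\begin{enumerate}
\item For every sufficiently large $n$ there is a representation $V$ of $G$ with the following property. Every finite dimensional $k[G]$-module is a direct summand of $H^0(X, \Omega_X^n)$ for some smooth $G$-stable complete intersection $X \subset \PP(V)$ of dimension $n$. In particular,
\[
\Indec^{(n)}(k[G]) = \Indec(k[G]).
\]
\item If $n<r$, then $\Syz^N k \notin \Indec^{(n)}(k[G])$ for all sufficiently large~$N$. In particular, $\Indec^{(n)}(k[G])$ misses infinitely many indecomposable modules.
\end{enumerate}
\end{mainthm}
Neither $n$ nor $V$ depends on the module in part~(1). This should be compared with the theorem of Karagueuzian and Symonds \cite{KS}: if $V$ is defined over a finite field, then only finitely many indecomposable modules are summands of the polynomial ring $k[V]$. Hence the hypersurfaces in such a $\PP(V)$ give only finitely many elements of $\Indec^{(n)}(k[G])$. See \cite{BleherChinburg} and \cite{Symonds} for the coordinate rings of other fixed varieties. Part~(2) applies in particular to curves, for which it gives explicit modules that never occur in the holomorphic differentials.

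Without condition~\eqref{eqn:vanishing} the problem is much easier, and we can treat the de Rham cohomology as well. Let $\WW$ be the ring of Witt vectors of~$k$. We say that a $k[G]$-module \emph{lifts modulo $p^2$} if it is the reduction of a $(\WW/p^2)[G]$-module that is free over $\WW/p^2$.
\begin{Theorem} \label{thm:dR}
Let $M$ be a finite dimensional $k[G]$-module.
\begin{enumerate}
\item There is a smooth projective surface $X$ with a free action of $G$ and torsion-free crystalline cohomology, such that $M$ is a direct summand of $H^0(X, \Omega^1_X)$.
\item The module $M$ is a direct summand of the de Rham cohomology of a smooth projective $G$-variety with torsion-free crystalline cohomology if and only if it lifts modulo $p^2$. In this case it is a direct summand of $H^1_{dR}(X)$ for a surface $X$ as in~(1).
\end{enumerate}
\end{Theorem}

Let us describe the proof of Main Theorem. The first step is local. We store the matrices that define a module as coefficients of polynomials in a fixed number of variables. In this way any module becomes a graded piece of a representation of bounded rank over an artinian ring. This step is in the spirit of Orlov's geometric realizations of finite dimensional algebras \cite{Orlov}. Taking syzygies, we get a non-linear action of $G$ on an affine space $Z$ of fixed dimension, such that the given module is a summand of $k[Z]$.

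In the second step we pull back the equations of $Z$ along a general equivariant polynomial map with a prescribed jet at a fixed point. The difficulty is smoothness, since Bertini's theorem fails at points with wild stabilizers. For stabilizers of $p$-rank at least two we repair the dimension count by enlarging~$V$. For cyclic stabilizers this gains nothing. We deal with all stabilizers of $p$-rank one already in the first step, by taking the syzygies over a suitable endomorphism algebra, as in Auslander's work \cite{Auslander}.

For part~(2) we show that, after blowing up the quotient variety, the group cohomology sheaves have uniformly bounded regularity. We then compose $n$ maps between Koszul objects, each of which vanishes on these sheaves in high degrees. This last argument is modelled on the lower bounds for dimensions of triangulated categories in \cite{Oppermann} and \cite{BIKO}.\\

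We do not determine the sets $\Indec^{(n)}(k[G])$ for small $n$, and the dimension given by our construction is far larger than $r$. Here are two questions that remain.
\begin{Question}
Is the least $n$ with $\Indec^{(n)}(k[G]) = \Indec(k[G])$ bounded in terms of the $p$-rank of $G$?
\end{Question}
\begin{Question}
Is every $k[G]$-module that lifts modulo $p^2$ a direct summand of the de Rham cohomology of a smooth complete intersection of bounded dimension?
\end{Question}

\subsection*{Outline of the paper}
Section~\ref{sec:notation} fixes the notation and introduces two auxiliary modules. In Section~\ref{sec:family} we construct the actions on affine space. Section~\ref{sec:small} contains the obstruction in small dimension. Theorem~\ref{thm:dR} is proved in Section~\ref{sec:dR}, which is independent of the rest. In Section~\ref{sec:proof} we construct the complete intersections and prove Main Theorem.

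\section{Notation and preliminaries} \label{sec:notation}
Varieties are irreducible. Modules over finite dimensional algebras are finite dimensional, unless they carry an additional structure over a larger ring. For a $k[G]$-module $V$ we write $V^{\vee}$ for its dual, $k[V] := \Sym V^{\vee}$ and $\PP(V) := \Proj k[V]$. We denote the $p$-rank of a group $H$ by $r_p(H)$.

Let $\Syz M$ be the kernel of the projective cover of $M$, and let $\Syz^j M$, $j \in \ZZ$, be the usual Heller shifts. Up to projective summands they commute with restriction and induction. We use Tate cohomology with coefficients in an object $K$ of the bounded derived category $D^b(k[G])$. There are natural isomorphisms
\begin{equation} \label{eqn:tate}
\wh H^i(G, \Syz^j k \otimes K) \cong \wh H^{i-j}(G, K), \qquad \wh H^i(G, K)^{\vee} \cong \wh H^{-i-1}(G, K^{\vee}).
\end{equation}
The map $H^i(G, K) \to \wh H^i(G, K)$ is an isomorphism if $K$ has no cohomology in degrees $\ge i$.\\

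If $r_p(H) = 1$, then the trivial $k[H]$-module is periodic under $\Syz$ (cf. \cite[XII.11]{CE}). Therefore the modules
\[
\Syz^j k[G/H], \qquad j \in \ZZ, \quad H \subset G, \quad r_p(H) \le 1,
\]
have only finitely many non-projective indecomposable summands up to isomorphism. Let $U$ be the direct sum of $k[G]$ and of one copy of each of them. Then $U \cong U^{\vee}$, and $k[G/H]$ is a direct summand of a power of $U$ whenever $r_p(H) \le 1$.
\begin{Lemma} \label{lem:U}
\begin{enumerate}
\item[]
\item A short exact sequence of $k[G]$-modules stays exact under $\Hom_G(U, -)$ if and only if it stays exact under $\Hom_G(-, U)$.
\item For every $k[G]$-module $M$ and every $j \ge 0$ there is an exact sequence
\[
0 \to M \to U_j \to \dots \to U_0 \to M' \to 0,
\]
in which the $U_i$ are powers of $U$, and which stays exact under $\Hom_G(U, -)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) By Auslander's defect formula \cite[\S IV.4]{ARS}, a short exact sequence stays exact under $\Hom_G(L, -)$ if and only if it stays exact under $\Hom_G(-, \tau L)$, where $\tau$ is the Auslander--Reiten translate. As $k[G]$ is symmetric, $\tau = \Syz^2$. This operation permutes the non-projective indecomposable summands of $U$, while the projective ones are injective and impose no condition.

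(2) A basis of $\Hom_G(M, U)$ defines a map $M \to U_j$ to a power of $U$. It is injective, since $k[G]$ is a summand of $U$. The resulting short exact sequence stays exact under $\Hom_G(-, U)$, and hence under $\Hom_G(U, -)$. We repeat this with the cokernel.
\end{proof}
The second auxiliary module controls the difference between invariant covectors and invariant vectors. For a subgroup $H \subset G$ put
\[
\epsilon_H(V) := \dim (V^{\vee})^H - \dim V^H.
\]
This is additive in direct sums and vanishes on self-dual modules.
\begin{Lemma} \label{lem:epsilon}
There is a $k[G]$-module $V_0$ such that $\epsilon_H(V_0) \ge 0$ for all subgroups $H$, and $\epsilon_H(V_0) \ge 1$ if $r_p(H) \ge 2$.
\end{Lemma}
\begin{proof}
The space $(V^{\vee})^H$ is dual to the space of coinvariants $V_H$. The kernel and the cokernel of the norm $V_H \to V^H$ thus give
\[
\epsilon_H(V) = \dim \wh H^{-1}(H, V) - \dim \wh H^0(H, V).
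\]
This vanishes if $p \nmid \# H$. Take $V_0 := \bigoplus_{j = 0}^a \Syz^j k$ with $a \ge 1$. If $p \mid \# H$, then by~\eqref{eqn:tate} the sum telescopes:
\[
\epsilon_H(V_0) = \dim \wh H^{-a-1}(H, k) - \dim \wh H^0(H, k) = \dim H^a(H, k) - 1.
\]
By Quillen's theorem \cite{Quillen}, $H^*(H, k)$ contains a polynomial ring on $r_p(H)$ homogeneous generators. If $a$ is divisible by the degrees of these generators for all $H$, then $\dim H^a(H, k) \ge r_p(H)$.
\end{proof}

\section{A family of actions on affine space} \label{sec:family}
A decomposition $W = \bigoplus_{a \ge 1} W_a$ of a $k[G]$-module defines a grading of $k[W]$, in which $W_a^{\vee}$ has degree~$a$. We call it a \emph{system of weights} on $W$. For a smooth subvariety $Z \subset W$ we write $N_w^{\vee}$ for its conormal space at $w$. In this section we prove the local form of Main Theorem~(1).
\begin{Theorem} \label{thm:local}
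There exist a self-dual $k[G]$-module $W$ and an integer $\rho$ with the following property. For every $k[G]$-module $M$ there is a system of weights on $W$ and a smooth closed $G$-stable subvariety $Z \subset W$ of codimension $\rho$, containing $0$, such that:
\begin{enumerate}
\item the ideal of $Z$ is generated by $\rho$ homogeneous elements,
\item $M$ is a direct summand of $\bigoplus_{j<N} k[Z]_j$ for some $N$,
\item if $H \subset G$, $r_p(H) \le 1$ and $w \in Z^H$, then $\dim (N_w^{\vee})^H = \codim(Z^H, W^H)$.
\end{enumerate}
\end{Theorem}
\begin{Remark}
The variety $Z$ constructed below is an affine space. Thus every $k[G]$-module is a direct summand of a polynomial ring in a fixed number of variables, for a suitable non-linear action of $G$.
\end{Remark}
We begin with a statement about an arbitrary finite dimensional $k$-algebra~$\Gamma$. Let $J$ be its radical, put $\Sigma := \Gamma/J$ and fix $\ell \ge 1$ with $J^{\ell} = 0$. Consider the ring
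\[
T := k[s_1, t_1, \ldots, s_{\ell}, t_{\ell}],
\]
graded by $\ZZ^{\ell}$ so that the degree of $s_i$ and $t_i$ is the $i$th basis vector. We put $\Gamma$ in degree zero.
\begin{Lemma} \label{lem:encoding}
There are integers $b_0, b_1, \ldots$, depending only on $\Gamma$ and $\ell$, with the following property. For every $\Gamma$-module $L$ there is a finite dimensional graded $\Gamma \otimes T$-module $\mc N$, such that $L$ is a direct summand of $\mc N_0$ and $\mc N$ has a graded free resolution over $\Gamma \otimes T$ whose $j$th term has rank~$b_j$.
\end{Lemma}
\begin{proof}
The module $L$ has a filtration with $\ell$ semisimple quotients. After adding a semisimple module to $L$, we may assume that all of them are isomorphic to $\Sigma \otimes k^m$ for one integer $m \ge 1$. Split the filtration as a filtration of vector spaces. Then $\gamma \in \Gamma$ acts on $L$ by a block upper triangular matrix with diagonal blocks $\gamma_{\Sigma} \otimes 1$ and with blocks
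\[
\gamma_{ij} \in \End_k(\Sigma) \otimes M_m(k) \qquad \textrm{ for } i<j.
\]
Let $R := T/(s_1^m, t_1^m, \ldots, s_{\ell}^m, t_{\ell}^m)$. For $1 \le a \le m$ put
\[
f_{i, a} := s_i^{a-1} t_i^{m-a}, \qquad f_{i, a}^* := s_i^{m-a} t_i^{a-1}, \qquad e_i := (s_i t_i)^{m-1}.
\]
In $R$ we have $f_{i, a} f^*_{i, b} = \delta_{ab} \, e_i$. For $A \in M_m(k)$ and $i<j$ define
\[
[A]_{ij} := \sum_{a, b} A_{ab} \cdot f_{i, a} \, e_{i+1} \cdots e_{j-1} \, f^*_{j, b} \in R.
\]
It follows that
\begin{equation} \label{eqn:multiplicative}
[A]_{ij} \cdot [B]_{jl} = [AB]_{il} \qquad \textrm{ for } i<j<l.
\end{equation}
We extend $[-]_{ij}$ to a map $\End_k(\Sigma) \otimes M_m(k) \to \End_k(\Sigma) \otimes R$. Let
\[
\mc N := \bigoplus_{j = 1}^{\ell} (\Sigma \otimes R) \, x_j,
\]
and let $\gamma$ act on $\mc N$ by the upper triangular matrix with diagonal entries $\gamma_{\Sigma}$ and with entries $[\gamma_{ij}]_{ij}$ for $i<j$. By~\eqref{eqn:multiplicative} this is an $R$-linear action of~$\Gamma$.

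Choose the degree of $x_j$ so that the elements $x_{j, a} := f_{j, a} \, e_{j+1} \cdots e_{\ell} \, x_j$ have degree zero. Then the action of $\Gamma$ preserves degrees. The monomials $f_{j, a} \, e_{j+1} \cdots e_{\ell}$, $1 \le a \le m$, form a basis of a graded piece of $R$. Hence $\mc N_0 = \bigoplus_{j, a} \Sigma \, x_{j, a}$. Moreover,
\[
[A]_{ij} \cdot f_{j, b} \, e_{j+1} \cdots e_{\ell} = \sum_a A_{ab} \cdot f_{i, a} \, e_{i+1} \cdots e_{\ell},
\]
which shows that $\mc N_0 \cong L$ as a $\Gamma$-module.

Finally, $\mc N$ has a filtration with $\ell$ quotients, each a shift of $\Sigma \otimes R$. We resolve $\Sigma \otimes R$ by the tensor product of a fixed free resolution of $\Sigma$ over~$\Gamma$ and the Koszul resolution of $R$ over~$T$. The ranks do not depend on $m$. The horseshoe lemma gives the required resolution of $\mc N$.
\end{proof}
\begin{proof}[Proof of Theorem~\ref{thm:local}]
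Let $\Gamma := \End_G(U)^{\mathrm{op}}$, choose $\ell$ and $T$ as above and put $c := 2 \ell$. Since $k[G]$ is a summand of $U$, the functor $\Hom_G(U, -)$ from $k[G]$-modules to $\Gamma$-modules is fully faithful. For a $T$-module $\mc P$ and a point $y \in \AA^c(k)$ we write $\mc P(y)$ for the fiber at $y$.

Take the sequence of Lemma~\ref{lem:U}~(2) with $j = c+1$ and let $L := \Hom_G(U, M')$. Then $\Hom_G(U, M)$ is a $(c+2)$nd syzygy of $L$. Let $F_{\bullet} \to \mc N$ be the resolution given by Lemma~\ref{lem:encoding}. We may write $F_{\bullet} = \Hom_G(U, \mc P_{\bullet})$, where $\mc P_{\bullet}$ is a complex of graded $T[G]$-modules and $\mc P_j$ is a sum of $b_j$ shifts of $U \otimes T$. As a complex of $T$-modules, $\mc P_{\bullet} = \Hom_G(k[G], \mc P_{\bullet})$ is a direct summand of $F_{\bullet}$, so it is exact in positive degrees. Put
\[
\mc P := \mc P_{c+2}, \qquad \mc U := \ker(\mc P_{c+1} \to \mc P_c).
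\]
We obtain an exact sequence of graded $T[G]$-modules
\begin{equation} \label{eqn:KPU}
0 \to \mc K \to \mc P \to \mc U \to 0.
\end{equation}
They are free over $T$ by Hilbert's syzygy theorem.

The degree zero part of $F_{\bullet}$ is a projective resolution of $\mc N_0$, with $(c+2)$nd syzygy $\Hom_G(U, \mc U_0)$. Since $L$ is a summand of $\mc N_0$, Schanuel's lemma shows that $\Hom_G(U, M)$ is a summand of $\Hom_G(U, \mc U_0 \oplus U^a)$ for some $a$. Therefore
\begin{equation} \label{eqn:M_summand}
M \textrm{ is a direct summand of } \mc U_0 \oplus U^a.
\end{equation}

We now study the fibers of~\eqref{eqn:KPU}. The homology of $F_{\bullet}(y)$ is $\Tor^T_*(\mc N, k(y))$. If $y \neq 0$, it vanishes, because $\mc N$ is supported at the origin. In this case $F_{\bullet}(y)$ and $\mc P_{\bullet}(y)$ are split exact. By the Krull--Schmidt theorem,
\begin{equation} \label{eqn:generic_fiber}
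\mc K(y) \cong U^{\beta}, \qquad \mc U(y) \cong U^{b - \beta} \qquad \textrm{ for } y \neq 0,
\end{equation}
where $b := b_{c+2}$ and $\beta := b_{c+2} - b_{c+1} + \dots + b_0$ do not depend on $M$.

For arbitrary $y$, the complexes $F_{\bullet}(y)$ and $\mc P_{\bullet}(y)$ are exact in degrees greater than $c$. Hence $\mc U(y) = \ker(\mc P_{c+1}(y) \to \mc P_c(y))$, and exactness of $F_{\bullet}(y)$ in degree $c+1$ says that
\[
0 \to \mc K(y) \to U^b \to \mc U(y) \to 0
\]
stays exact under $\Hom_G(U, -)$. By Lemma~\ref{lem:U}~(1) it also stays exact under $\Hom_G(-, U)$. Suppose that $r_p(H) \le 1$. As $k[G/H]$ is a summand of a power of $U$, and $U$ is self-dual, we get
\[
\dim \mc K(y)^H + \dim \mc U(y)^H = b \dim U^H = \dim (\mc K(y)^{\vee})^H + \dim (\mc U(y)^{\vee})^H.
\]
Each of the four summands is upper semicontinuous in $y$. Hence all of them are constant, and~\eqref{eqn:generic_fiber} gives for every $y$:
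\begin{equation} \label{eqn:constant}
\dim \mc K(y)^H = \beta \dim U^H, \qquad \dim (\mc U(y)^{\vee})^H = (b - \beta) \dim U^H.
\end{equation}

Add a copy of $U \otimes T$ to both $\mc P$ and $\mc U$, and replace $b$ by $b+1$. Then~\eqref{eqn:constant} remains true, and by~\eqref{eqn:M_summand} the module $M$ is a summand of the sum of finitely many graded pieces of $\mc U$. Pass to the total degree, and shift the sequence~\eqref{eqn:KPU} so that the generators of $\mc P$ have positive degrees. Then $\Sym_T \mc P = k[W]$ for the self-dual module
\[
W := k^c \oplus (U^{\vee})^b,
\]
equipped with a system of weights. Let $Z := \Spec \Sym_T \mc U$. This is a vector subbundle of $W \to \AA^c$ of codimension $\rho := \beta \dim U$. Its ideal is generated by a homogeneous $T$-basis of $\mc K$, which proves~(1). The module $\mc U$ is a graded summand of $k[Z]$, which proves~(2). Finally, the fiber of $Z^H$ over $y$ is $(\mc U(y)^{\vee})^H$, and $N_w^{\vee} \cong \mc K(y)$ for every $w$ in this fiber. Thus by~\eqref{eqn:constant} both sides of~(3) equal $\beta \dim U^H$.
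\end{proof}

\section{Holomorphic differentials in small dimension} \label{sec:small}
Throughout this section $E := (\ZZ/p)^r$. The obstruction in Main Theorem~(2) is a special case of the following result.
\begin{Theorem} \label{thm:obstruction}
For all integers $f, b \ge 1$ there is a constant $N_0 = N_0(E, f, b)$ with the following property. Let $X$ be a smooth projective variety of dimension $n$, $1 \le n<r$, with a faithful action of $E$. Let $\mc F$ be an equivariant vector bundle of rank $f$ on $X$ with $\sum_{i>0} \dim H^i(X, \mc F) \le b$. Then $\Syz^N k$ is not a direct summand of $H^0(X, \mc F)$ for any $N > N_0$.
\end{Theorem}
Let $S := k[\zeta_1, \ldots, \zeta_r] \subset H^*(E, k)$ be generated by the periodicity classes of the cyclic factors of $E$. They have degree two, and $H^*(E, k)$ is a finite free $S$-module. Consider the tensor product of the standard periodic resolutions of the factors. It shows that for any $k[E]$-module $L$, of any dimension, the $S$-module $H^*(E, L)$ is the cohomology of
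\[
C(L) := L \otimes \textstyle\bigwedge^{\bullet} (k^r) \otimes S
\]
with respect to an $S$-linear differential of degree one, natural in $L$. Here $k^r$ has degree one.

Put $\mf m := (\zeta_1, \ldots, \zeta_r)$. For a noetherian $k$-algebra $A$ and a finitely generated graded $A \otimes S$-module $I$ we define, using local cohomology,
\[
\tp(I) := \sup \{ j : H^i_{\mf m}(I)_j \neq 0 \textrm{ for some } i \}.
\]
For a sheaf of such modules we take the supremum over the stalks. In a short exact sequence, the value of $\tp$ on any term is at most the maximum of its values on the other two.
\begin{Lemma} \label{lem:uniform}
Let $F$ be a graded free $S$-module of finite rank. There is a constant $N_1 \ge 0$ with the following property. If $A$ is a noetherian local domain containing $k$, and $D$ is an $A \otimes S$-linear endomorphism of $A \otimes F$ of degree one whose image $I$ is flat over $A$, then $\tp(I) \le N_1$.
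\end{Lemma}
\begin{proof}
Let $K$ and $\kappa$ be the fraction field and the residue field of $A$. The endomorphisms of $F$ of degree one form a finite dimensional affine space. Apply generic freeness and noetherian induction to the cokernel of the universal endomorphism. It follows that the Hilbert function of $I \otimes_A K$ belongs to a finite set depending only on $F$. By flatness, $I \otimes_A \kappa$ has the same Hilbert function.

The module $I \otimes_A \kappa$ is a quotient of $\kappa \otimes F(-1)$. There are only finitely many monomial submodules of $F$ with a given Hilbert function. Indeed, they are pairwise incomparable, so they generate pairwise incomparable monomial ideals in the polynomial ring $\Sym_S F$, and any such set of ideals is finite by \cite[Theorem~1.1]{Maclagan}. Graded Betti numbers can only increase when one passes to the initial submodule. Hence the minimal free resolution of $I \otimes_A \kappa$ has all its generators in degrees at most $N_1$, for a constant $N_1 \ge 0$ depending only on $F$.

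By flatness, the minimal graded free resolution of $I$ over $A \otimes S$ reduces to that of $I \otimes_A \kappa$. It is therefore finite, with generators in degrees at most $N_1$. Since $\tp(A \otimes S)<0$, the lemma follows.
\end{proof}
For a sheaf $\mc L$ of $\mc O_Y[E]$-modules, or a bounded complex of them, we write $\mc H^*(E, \mc L)$ for the sheaf of its group cohomology. It is a graded $\mc O_Y \otimes S$-module.
\begin{Lemma} \label{lem:model}
There is a constant $N_1 = N_1(E, f) \ge 0$ with the following property. For $X$ and $\mc F$ as in Theorem~\ref{thm:obstruction} there is a projective variety $Y$ of dimension $n$ and a vector bundle $\mc L$ on $Y$ with an $\mc O_Y$-linear action of $E$, such that:
\begin{enumerate}
\item the generic fiber of $\mc L$ is a free $k(Y)[E]$-module,
\item $\tp(\mc H^*(E, \mc L)) \le N_1$,
\item $R\Gamma(X, \mc F)$ is a direct summand of $R\Gamma(Y, \mc L)$ in $D^b(k[E])$.
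\end{enumerate}
\end{Lemma}
\begin{proof}
Let $\pi : X \to X/E$ be the quotient map and let $\mc I$ be the image of the differential of $C(\pi_* \mc F)$. We regard $C(\pi_* \mc F) \oplus \mc I$ as a coherent sheaf on $(X/E) \times \AA^r$. By the flattening theorem \cite[I, Th\'eor\`eme~5.2.2]{RG} there is a blow-up $g : Y \to X/E$ such that the pullback of this sheaf, taken modulo $\mc O_Y$-torsion, is flat over~$Y$. In particular, the quotient $\mc L$ of $g^* \pi_* \mc F$ by its torsion is a vector bundle of rank $f p^r$. Property~(1) follows from Galois descent and the normal basis theorem.

The image of the differential of $C(\mc L)$ is a torsion-free quotient of $g^* \mc I$, and it agrees with $g^* \mc I$ at the generic point. So it equals $g^* \mc I$ modulo torsion, which is flat. By Lemma~\ref{lem:uniform} its $\tp$ is at most a constant $N_1(E, f)$. Since $\tp(C(\mc L))<0$, the same bound holds for the kernel of the differential and for the cohomology. This proves~(2).

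Let $X'$ be the normalization of $Y$ in $k(X)$ and let $\varphi : X' \to X$ be the resulting equivariant birational morphism. The direct image of $\varphi^* \mc F$ on $Y$ is torsion-free. Hence the pullback
\[
\varphi^* : R\Gamma(X, \mc F) \to R\Gamma(X', \varphi^* \mc F)
\]
factors through $R\Gamma(Y, \mc L)$, and it suffices to show that it has a left inverse in $D^b(k[E])$. The dualizing sheaf $\omega_{X'}$ is the reflexive hull of $\Omega^n_{X'}$. Pullback of forms and the trace of $X'$ thus give an $E$-invariant functional
\[
H^n(X', \varphi^* \Omega_X^n) \to H^n(X', \omega_{X'}) \cong k.
\]
It restricts to the trace on $H^n(X, \Omega_X^n)$, as one sees on the class of a point over which $\varphi$ is an isomorphism. Since $H^n$ is the top cohomology group, the cup product yields a morphism in $D^b(k[E])$:
\[
R\Gamma(X', \varphi^* \mc F) \otimes R\Gamma(X, \mc F^{\vee} \otimes \Omega_X^n) \to R\Gamma(X', \varphi^* \Omega_X^n) \to k[-n].
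\]
Its adjoint $R\Gamma(X', \varphi^* \mc F) \to R\Gamma(X, \mc F^{\vee} \otimes \Omega_X^n)^{\vee}[-n]$, composed with $\varphi^*$, is the Serre duality isomorphism of $X$. This proves~(3).
\end{proof}
Fix $a \ge 1$. For $h \in S_2$ define the Koszul object $K(h) \in D^b(k[E])$ by the triangle
\[
K(h) \to k \xrightarrow{h^a} k[2a].
\]
Given $h_1, \ldots, h_n \in S_2$, put $K_i := K(h_1) \otimes \dots \otimes K(h_i)$. These complexes have no cohomology in positive degrees, and there are maps $K_n \to \dots \to K_0 = k$.
\begin{Lemma} \label{lem:ghost}
Keep the above notation and let $d := N_1 + 2r$. For every $a \ge 1$ there are linearly independent $h_1, \ldots, h_n \in S_2$ such that the map
\[
H^d(E, R\Gamma(X, \mc F) \otimes K_n) \to H^d(E, R\Gamma(X, \mc F))
\]
is zero.
\end{Lemma}
\begin{proof}
By Lemma~\ref{lem:model}~(3) we may replace $R\Gamma(X, \mc F)$ by $R\Gamma(Y, \mc L)$. Write $\mc H_i := \mc H^*(E, \mc L \otimes K_i)$. We choose the $h_i$ one after another, so that $\mc H_i$ is a finitely generated $\mc O_Y \otimes S$-module with $\tp(\mc H_i) \le N_1 + i$. For $i = 0$ this is Lemma~\ref{lem:model}~(2).

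On a finite affine cover of $Y$, the module $\mc H_{i-1}$ has finitely many associated primes. Each one that does not contain $\mf m$ meets $S_2$ in a proper subspace. Choose $h_i$ outside these subspaces and outside the span of $h_1, \ldots, h_{i-1}$. Let $\mc A$ and $\mc B$ be the kernel and the cokernel of $h_i^a : \mc H_{i-1} \to \mc H_{i-1}(2a)$. Then $\mc A \subset H^0_{\mf m}(\mc H_{i-1})$. So $\mc A$ vanishes in degrees greater than $N_1 + i - 1$, and both $\tp(\mc A)$ and $\tp(\mc B)$ are at most $N_1 + i - 1$. The triangle defining $K(h_i)$ gives an exact sequence
\[
0 \to \mc B(-1) \to \mc H_i \to \mc A \to 0.
\]
Hence $\tp(\mc H_i) \le N_1 + i$. Moreover, the map $\mc H_i \to \mc H_{i-1}$ factors through $\mc A$, so it is zero in degrees greater than $N_1 + n$.

Consider now the spectral sequences
\[
H^u(Y, \mc H_i^j) \Rightarrow H^{u+j}(E, R\Gamma(Y, \mc L) \otimes K_i).
\]
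If $u + j = d$ and $u \le n$, then $j > N_1 + n$. For such $j$ the sheaf $\mc H_i^j$ vanishes at the generic point by Lemma~\ref{lem:model}~(1), so only the terms with $0 \le u \le n-1$ contribute. The filtration of $H^d$ thus has at most $n$ non-zero graded pieces. Each of the $n$ maps $K_i \to K_{i-1}$ induces zero on all of them. Therefore the composition of these maps induces zero on $H^d$.
\end{proof}
\begin{proof}[Proof of Theorem~\ref{thm:obstruction}]
Let $d$ be as in Lemma~\ref{lem:ghost}. Suppose that $M := \Syz^N k$ is a direct summand of $H^0(X, \mc F)$ for some $N > d$, and apply that lemma with $a = N$. We claim that
\begin{equation} \label{eqn:onto}
H^d(E, M \otimes K_n) \to H^d(E, M) \quad \textrm{ is surjective.}
\end{equation}
Both groups agree with Tate cohomology. Put $j := N - d - 1 \ge 0$. By~\eqref{eqn:tate}, the dual of the map~\eqref{eqn:onto} is the composition
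\begin{equation} \label{eqn:dual}
H^j(E, k) \to H^j(E, K_n^{\vee}) \to \wh H^j(E, K_n^{\vee}).
\end{equation}
The complex $K_n^{\vee}$ is the tensor product of the cones of the maps $h_i^a : k[-2a] \to k$. As $h_1^a, \ldots, h_n^a$ is a regular sequence on $H^*(E, k)$,
\[
H^*(E, K_n^{\vee}) = H^*(E, k)/(h_1^a, \ldots, h_n^a).
\]
Since $j<2a$, the first map in~\eqref{eqn:dual} is bijective. Since $n<r$, some element of $S_2$ is a non-zero-divisor on $H^*(E, K_n^{\vee})$. The map to Tate cohomology is $S$-linear and injective in high degrees, so it is injective in all degrees. This proves~\eqref{eqn:onto}.

By~\eqref{eqn:onto} and Lemma~\ref{lem:ghost}, the subspace $H^d(E, M)$ lies in the kernel of
\[
H^d(E, H^0(X, \mc F)) \to H^d(E, R\Gamma(X, \mc F)).
\]
This kernel is a quotient of $H^{d-1}(E, \tau_{>0} R\Gamma(X, \mc F))$. Since $k$ is the only simple $k[E]$-module, its dimension is at most $b \cdot \max_{i<d} \dim H^i(E, k)$. On the other hand, $r \ge 2$ gives
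\[
\dim H^d(E, M) = \dim H^j(E, k) = \binom{j + r - 1}{r - 1} \ge N - d.
\]
Hence $N$ is bounded in terms of $E$, $f$ and $b$.
\end{proof}

\section{The de Rham cohomology} \label{sec:dR}
In this section we prove Theorem~\ref{thm:dR}. We combine two classical constructions: quotients of products of supersingular elliptic curves by copies of~$\alpha_p$ (cf. \cite{MoretBailly}), and complete intersections with a free action (cf. \cite{Serre}). We use the identification of $H^1_{cris}(A)$ with the Dieudonn\'e module of an abelian variety $A$. Under it, $H^0(A, \Omega^1_A)$ is the image of the Verschiebung $\mathbf V$ in $H^1_{dR}(A) = H^1_{cris}(A)/p$, see \cite{Oda}. We write $\mathbf F$ for the Frobenius.
\begin{proof}[Proof of Theorem~\ref{thm:dR}]
If the crystalline cohomology of $X$ is torsion-free, then $H^i_{dR}(X) = H^i_{cris}(X)/p$ lifts modulo $p^2$. The obstruction to lifting a module $L$ modulo $p^2$ lies in $H^2(G, \End_k L)$. For a direct sum it is block diagonal, with the obstructions of the summands as blocks. Hence every direct summand of the de Rham cohomology lifts modulo $p^2$.

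Let now $M$ be arbitrary and choose $m \ge 3$ such that $M$ has $m$ generators. Let $\mc E$ be a supersingular elliptic curve. Its Dieudonn\'e module has a basis $e, e'$ with $\mathbf F e = \mathbf V e = e'$. Consider $A_0 := \mc E \otimes \ZZ[G]^m$, a power of $\mc E$ whose factors are permuted by $G$. Then $H^1_{cris}(A_0) = P \oplus P'$, where $P \cong P' \cong \WW[G]^m$ and
\[
\mathbf F P = \mathbf V P = P', \qquad \mathbf F P' = \mathbf V P' = pP.
\]
Let $Q$ be the kernel of a surjection $P \to M$. The lattice $D := Q \oplus P'$ is stable under $\mathbf F$, $\mathbf V$ and $G$. Therefore $D = H^1_{cris}(A)$, where $A$ is the quotient of $A_0$ by a $G$-stable subgroup scheme isomorphic to a power of $\alpha_p$. We have
\[
H^0(A, \Omega_A^1) = \mathbf V D/pD = (pP/pQ) \oplus (\mathbf V Q/pP'), \qquad pP/pQ \cong M.
\]
Suppose that $M$ has a lift $\widetilde M$ modulo $p^2$, and lift $P \to M$ to a map $P \to \widetilde M$. It induces a map $Q/pQ \to p \widetilde M$, which is an isomorphism on $pP/pQ$. So in this case $M$ is also a direct summand of $H^1_{dR}(A) = Q/pQ \oplus P'/pP'$.

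It remains to pass to a surface. The isogeny $A_0 \to A$ is a homeomorphism, so $G$ acts freely on $A$ outside a closed subset of codimension at least $m \ge 3$. By Bertini's theorem, a general linear section of $A/G$ of dimension two is smooth and misses the image of this subset. Its preimage $X \subset A$ is smooth, $G$ acts freely on it, and it is a complete intersection of sections of an ample line bundle $\mc L$. We have $H^i(A, \mc L^{-j}) = 0$ for $i<\dim A$ and $j \ge 1$ by \cite[\S 16]{Mumford}. The Koszul complex thus gives $H^i(X, \mc O_X) = H^i(A, \mc O_A)$ and $H^i(X, \mc L^{-1}) = 0$ for $i \le 1$. In particular $X$ is connected. The conormal sequence gives $H^0(X, \Omega_X^1) = H^0(A, \Omega_A^1)$, and comparing the Hodge filtrations we get $H^1_{dR}(X) = H^1_{dR}(A)$.

It follows that $H^1_{cris}(X) \to H^1_{dR}(X)$ is surjective, so $H^2_{cris}(X)$ is torsion-free. By Poincar\'e duality so is $H^3_{cris}(X)$. The other crystalline cohomology groups of a surface never have torsion.
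\end{proof}

\section{Proof of Main Theorem} \label{sec:proof}
Assume that $p \mid \# G$ and let $W$ and $\rho$ be as in Theorem~\ref{thm:local}. For a subvariety $Z \subset W$ as in that theorem, let $\mf n \subset k[Z]$ be the ideal of the origin and put $Z_N := \Spec k[Z]/\mf n^N$. We first deduce Main Theorem from the following globalization result.
\begin{Proposition} \label{prop:global}
For every sufficiently large $n$ there is a $k[G]$-module $V$ with an invariant linear form $z_0$, which has the following property. For every $Z$ as in Theorem~\ref{thm:local} and every $N \ge 2$ there is a smooth $G$-stable complete intersection $X \subset \PP(V)$ of dimension $n$ and an equivariant morphism
\[
\psi : X_0 := X \cap \{ z_0 \neq 0 \} \to Z,
\]
such that:
\begin{enumerate}
\item $\psi$ has an equivariant section over $Z_N$,
\item $\Omega_X^n \cong \mc O_X(e)$ as line bundles, and $\psi^* k[Z]_j \subset z_0^{-e} H^0(X, \mc O_X(e))$ for all $j<N$.
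\end{enumerate}
\end{Proposition}
\begin{proof}[Proof of Main Theorem]
(1) Fix $n$ and $V$ as in Proposition~\ref{prop:global}. Given a $k[G]$-module $M$, put
\[
M^+ := k[G] \oplus \bigoplus_{\chi : G \to k^{\times}} M \otimes \chi.
\]
Choose $Z$ and $N \ge 2$ for $M^+$ by Theorem~\ref{thm:local}, and then $X$ and $\psi$ by Proposition~\ref{prop:global}. Write $B := \bigoplus_{j<N} k[Z]_j$. The ideal $\mf n^N$ lies in degrees at least~$N$, so the projection $k[Z] \to B$ factors through $k[Z_N]$. Using the section of $\psi$ we obtain equivariant maps
\[
B \xrightarrow{\psi^*} z_0^{-e} H^0(X, \mc O_X(e)) \subset k[X_0] \to k[Z_N] \to B,
\]
whose composition is the identity. Hence $M^+$ is a direct summand of $H^0(X, \mc O_X(e))$. The natural linearizations of $\Omega_X^n$ and $\mc O_X(e)$ differ by a character of $G$, and $M^+$ is isomorphic to all its twists by characters. Thus $M^+$ is a direct summand of $H^0(X, \Omega_X^n)$, and so is $M$. The action on $X$ is faithful, since $M^+$ contains $k[G]$.

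(2) Choose a subgroup $E \cong (\ZZ/p)^r$ of $G$. The restriction of $\Syz^N k$ to $E$ has the $N$th syzygy of the trivial $k[E]$-module as a direct summand. If $X$ satisfies~\eqref{eqn:vanishing}, then $\sum_{i>0} \dim H^i(X, \Omega_X^n) = 1$ by Serre duality. So Theorem~\ref{thm:obstruction} shows that $\Syz^N k \notin \Indec^{(n)}(k[G])$ for $N > N_0(E, 1, 1)$. These modules are indecomposable, and their dimensions are unbounded because $r \ge 2$.
\end{proof}
It remains to prove Proposition~\ref{prop:global}. We start by defining $V$. Let $V_0$ be the module from Lemma~\ref{lem:epsilon}. For integers $0 \le j<\# G$ and $m$ put
\[
V_1 := V_0^{\rho} \oplus k^j, \qquad V_{\infty} := W \oplus V_1 \oplus k[G]^m, \qquad V := k^{m'+1} \oplus V_{\infty},
\]
where $m' := \dim V_{\infty}$. We require that
\begin{equation} \label{eqn:m_large}
m \ge 2 \dim W + \dim V_1.
\end{equation}
Put $q := m' + m$. The variety $X$ will be cut out by $\rho + q$ equations, so its dimension will be
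\[
n = \dim V - 1 - \rho - q = \dim W - \rho + \rho \dim V_0 + j + m (\# G - 1).
\]
Every sufficiently large $n$ arises from some choice of $j$ and $m$. All the summands of $V$ apart from $V_0^{\rho}$ are self-dual. Therefore
\begin{equation} \label{eqn:epsilon_V}
\epsilon_H(V) \ge 0 \textrm{ for all } H, \qquad \epsilon_H(V) \ge \rho \textrm{ if } r_p(H) \ge 2.
\end{equation}

Let $z_0, \ldots, z_{m'}$ be the coordinates on the trivial summand $k^{m'+1}$, and let $v_0 \in \PP(V)$ be the fixed point given by its first basis vector. We identify the open set $z_i \neq 0$ of $\PP(V)$ equivariantly with the affine hyperplane $z_i = 1$ of $V$. If $v$ is a point of this hyperplane with stabilizer $H$, then its tangent space is $T_v = \ker z_i$, and $V = kv \oplus T_v$ as $k[H]$-modules. The following lemma says that equivariant maps have all the first order jets that the stabilizer allows.
\begin{Lemma} \label{lem:jets}
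Let $A$ be a $k[G]$-module, $N \ge 2$ and $d > pN \cdot \# G$. Let $\mc C$ be the space of homogeneous equivariant polynomial maps $V \to A$ of degree $d$ that vanish to order at least $N$ at $v_0$.
\begin{enumerate}
\item Let $v \neq v_0$ be a point of the hyperplane $z_i = 1$ with stabilizer $H$. Then the map
\[
\mc C \to A^H \oplus \Hom_H(T_v, A), \qquad \phi \mapsto (\phi(v), d \phi|_{T_v})
\]
is surjective.
\item If $A = k$ and $\# G$ divides $d$, then $\mc C$ has no base points on $\PP(V_{\infty})$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) An element of the target is the same as a $k[H]$-linear map $\lambda : V \to A$. Consider the $[G:H]$ points consisting of $v_0$ and of the points of the orbit of $v$ other than~$v$. For each of them choose a linear form that vanishes there and equals $1$ at $v$. Let $u$ be the product of all the $H$-translates of these forms. It is an $H$-invariant form of degree $\# G$ with $u(v) = 1$. The function $u^{pN}$ has value $1$ and differential zero at $v$, and it vanishes to order at least $N$ at the chosen points. Hence
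\[
\phi := \sum_{g \in G/H} g \cdot \left( z_i^{\, d - 1 - pN \cdot \# G} \, u^{pN} \, \lambda \right)
\]
belongs to $\mc C$, and on the hyperplane it agrees with $\lambda$ to first order at $v$.

(2) Given $v \in \PP(V_{\infty})$, choose a linear form $l$ that vanishes at $v_0$ and at no point of the orbit of $v$. Then $(\prod_{g \in G} g l)^{d/\# G}$ belongs to $\mc C$ and does not vanish at $v$.
\end{proof}
\begin{proof}[Proof of Proposition~\ref{prop:global}]
Let $W = \bigoplus_a W_a$ be the system of weights that comes with~$Z$, and let $\kappa_1, \ldots, \kappa_{\rho}$ be homogeneous generators of the ideal of $Z$. Fix $d > pN \cdot \# G$ and a multiple $d'$ of $\# G$ with $d' \ge Nd + \dim V$. Denote by $\sigma_1, \ldots, \sigma_m$ the invariant linear forms on $V$ given by the augmentations of the $m$ copies of $k[G]$, and by $\mathrm{pr} : V \to W$ the projection. Let $\mc S$ be the set of pairs $(\psi, h)$ such that:
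\begin{itemize}
\item $\psi = (\psi_a) : V \to W$ is an equivariant polynomial map, and $\psi_a : V \to W_a$ is homogeneous of degree $ad$,
\item $h = (h_1, \ldots, h_q)$ consists of invariant forms of degree $d'$,
\item on the hyperplane $z_0 = 1$, modulo the $N$th power of the ideal of $v_0$,
\begin{equation} \label{eqn:jet}
\psi \equiv \mathrm{pr}, \qquad h \equiv (z_1, \ldots, z_{m'}, \sigma_1, \ldots, \sigma_m).
\end{equation}
\end{itemize}
This is an affine space. It is non-empty, as one may multiply the right hand sides of~\eqref{eqn:jet} by powers of $z_0$. For $(\psi, h) \in \mc S$ let $X \subset \PP(V)$ be given by the homogeneous equations
\begin{equation} \label{eqn:equations}
\psi^* \kappa_1 = \ldots = \psi^* \kappa_{\rho} = h_1 = \ldots = h_q = 0.
\end{equation}
They generate a $G$-stable ideal, and $\psi$ maps $X_0$ to $Z$. Embed $W$ in the hyperplane $z_0 = 1$ by $w \mapsto v_0 + w$. By~\eqref{eqn:jet} this takes $Z_N$ into $X_0$ and gives an equivariant section of $\psi$ over $Z_N$. In particular $v_0 \in X$.

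We show that for general $(\psi, h)$ the equations~\eqref{eqn:equations} have independent differentials at every point of $X$. At $v_0$ this always holds, because $(\psi, h)$ is a submersion there by~\eqref{eqn:jet}. By Lemma~\ref{lem:jets}~(2), the condition $h(v) = 0$ for a point $v \in \PP(V_{\infty})$ has codimension $q > \dim \PP(V_{\infty})$ in $\mc S$. So a general $X$ misses $\PP(V_{\infty})$.

Fix now a subgroup $H \subset G$. The remaining points $v$ with stabilizer $H$ lie in $\PP(V^H)$, which has dimension
\[
\delta := \dim V^H - 1 = \dim T_v^H.
\]
It suffices to show that for each such $v$, the pairs $(\psi, h)$ for which $v \in X$ and the differentials are dependent at $v$ have codimension greater than $\delta$. We work on a hyperplane $z_i = 1$ containing $v$. By Lemma~\ref{lem:jets}~(1), the affine linear map that sends $(\psi, h) \in \mc S$ to
\[
\psi(v) \in W^H, \quad h(v) \in k^q, \quad d\psi \in \Hom_H(T_v, W), \quad dh_1, \ldots, dh_q \in (T_v^{\vee})^H
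\]
is surjective. We may therefore count codimensions in its target. There are two cases.\\

\noindent \textbf{Case I:} $d\psi$ is not surjective. The $k[H]$-module $T_v$ has a free summand of rank $m [G:H]$. The images of its generators under $d\psi$ are arbitrary vectors of $W$, and in this case they do not span $W$. Together with the condition $h(v) = 0$, this has codimension at least
\[
q + m[G:H] - \dim W + 1.
\]
On the other hand, $\delta \le m' + \dim W + \dim V_1 + m[G:H]$. By~\eqref{eqn:m_large} the codimension is greater than $\delta$.\\

\noindent \textbf{Case II:} $d\psi$ is surjective. The conditions $w := \psi(v) \in Z^H$ and $h(v) = 0$ have codimension $\codim(Z^H, W^H) + q$. The differentials of the $\psi^* \kappa_j$ form a basis of $(d\psi)^* N_w^{\vee}$. Hence some non-trivial linear combination of the $dh_j$ lies in this space. The $dh_j$ are $H$-invariant and $(d\psi)^*$ is injective, so the combination lies in $(d\psi)^* (N_w^{\vee})^H$. For fixed $w$ and $d\psi$, the condition that $dh_1, \ldots, dh_q$ are dependent modulo this subspace has codimension at least
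\[
\dim (T_v^{\vee})^H - \dim (N_w^{\vee})^H - q + 1.
\]
Since $\dim (T_v^{\vee})^H = \delta + \epsilon_H(V)$, the total codimension is at least
\[
\delta + 1 + \Big( \epsilon_H(V) + \codim(Z^H, W^H) - \max_{w \in Z^H} \dim (N_w^{\vee})^H \Big).
\]
The expression in brackets is non-negative. If $r_p(H) \le 1$, this follows from Theorem~\ref{thm:local}~(3) and~\eqref{eqn:epsilon_V}. If $r_p(H) \ge 2$, it follows from~\eqref{eqn:epsilon_V}, because $\dim N_w^{\vee} = \rho$.\\

Thus for general $(\psi, h)$ the scheme $X$ is a smooth complete intersection of dimension $n \ge 1$, and in particular it is irreducible. By adjunction $\Omega_X^n \cong \mc O_X(e)$, where $e$ is the sum of the degrees of the equations minus $\dim V$. Hence $e \ge d' - \dim V \ge Nd$. Finally, $\psi^* k[Z]_j$ is contained in $z_0^{-jd} H^0(X, \mc O_X(jd))$, which lies in $z_0^{-e} H^0(X, \mc O_X(e))$ for $j<N$. This completes the proof.
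\end{proof}

\end{document}
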